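\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{L^\infty_b(\mu)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Sharp Constants for Calder\'on--Zygmund Operators
on Non-homogeneous Metric Measure Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B15, 30L99.
\endgraf {\it Key words and phrases.} Upper doubling, Calder\'on--Zygmund
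operator, H\"ormander condition, Burkholder's constant, weak type $(1,1)$,
maximum principle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12.5cm}\small
\noindent{\bf Abstract.}
Let $(\X,d,\mu)$ be a separable metric space with an upper doubling measure,
and let $T$ be a Calder\'on--Zygmund operator whose kernel satisfies the size
condition and H\"ormander's condition with constant $\kappa$. We prove that
\[
\|T\|_{L^p\to L^p}\le (p^*-1)\|T\|_{L^2\to L^2}+C(p^*-2)\kappa
\]
for $p\in(1,\infty)$, where $p^*=\max\{p,p/(p-1)\}$, and that
\[
\|T\|_{L^1\to L^{1,\infty}}\le 2\|T\|_{L^2\to L^2}+C\kappa .
\]
Here $C$ depends only on the upper doubling constant. The coefficients $p^*-1$
and $2$ are Burkholder's constants for martingale transforms. Already on the
real line they are best possible, and the terms containing $\kappa$ are optimal
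up to an absolute factor. Conversely, any one weak type $(q,q)$ estimate
implies boundedness on $L^2(\mu)$. Geometrical doubling is not assumed and
atoms are allowed. As an application, we obtain Mikhlin's multiplier theorem
with the best coefficient of the supremum norm of the symbol.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

A basic theorem of Calder\'on--Zygmund theory says that a singular integral
which is bounded on $L^2$ is of weak type $(1,1)$ and bounded on $L^p$ for all
$p\in(1,\infty)$. Coifman and Weiss \cite{cw} proved it for doubling measures
on metric spaces. Nazarov, Treil and Volberg \cite{ntv} proved it, together with
its converse, for measures satisfying $\mu(B(x,r))\le Cr^s$; see also Tolsa
\cite{t}. Both classes of measures are contained in the class of upper doubling
measures of Hyt\"onen \cite{h}.

Hyt\"onen, Liu, Yang and Yang \cite[Theorem 1.1]{hlyy} considered non-atomic
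upper doubling measures on geometrically doubling spaces. For operators with
H\"older continuous kernels, they showed that boundedness on $L^2(\mu)$,
boundedness on some $L^p(\mu)$ and the weak type $(1,1)$ are equivalent. Bui and
Duong \cite{bd} independently obtained the implications which start from
$L^2(\mu)$. Further equivalent conditions, and results on maximal operators under
H\"ormander's condition, were later given in \cite{lyy,lmy}, again on
geometrically doubling spaces. These arguments bound the norms of $T$ by
unspecified multiples of the sum of its $L^2$ norm and its kernel constant.

Much more is known about constants for martingale transforms. Burkholder
\cite{b79,b84} showed that the best bounds for transforms by multipliers in
$[-1,1]$ are $2$ in the weak type $(1,1)$ inequality and $p^*-1$ on $L^p$, where
\[
p^*:=\max\{p,p'\},\qquad p':=p/(p-1).
\]
The same bounds have been obtained for some singular integrals with special
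structure. Ba\~nuelos and Bogdan \cite{bb} proved the bound $p^*-1$ for
multipliers arising from L\'evy processes. Recently, Ouyang, Spector and
Stockdale \cite{oss} proved the weak type bound $2$ for the vector Riesz transform
by means of an obstacle problem, and Agazzi et al.\ \cite{a} proved Iwaniec's
conjecture that the Beurling--Ahlfors transform has norm $p^*-1$.

We show that Burkholder's constants are the exact coefficients of the $L^2$ norm
in the general Calder\'on--Zygmund theorem. To our knowledge, this is new even
for convolution operators on $\R^n$. We first fix the setting. Balls are open.

\begin{defn}[\cite{h}]\label{d1.1}
A Borel measure $\mu$ on a metric space $(\X,d)$ is {\it upper doubling} if there
are a function $\lambda:\X\times(0,\infty)\to(0,\infty)$, non-decreasing in the
second variable, and a constant $C_\lambda$ such that
\begin{equation}\label{1.1}
\mu(B(x,r))\le\lambda(x,r)\le C_\lambda\lambda(x,r/2)\qquad(x\in\X,\ r>0).
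\end{equation}
\end{defn}

Throughout, $\X$ is separable and $\mu$ is upper doubling and nonzero. Nothing
else is assumed about the space. We write $\supp f$ for the essential support of
$f$, and $\Lb$ for the space of bounded complex-valued functions with bounded
support.

\begin{defn}\label{d1.2}
Let $K$ be a Borel function on $\{(x,y)\in\X\times\X:x\ne y\}$. Suppose that
there is a constant $\kappa$ such that, for all $x\neq y$,
\begin{equation}\label{1.2}
|K(x,y)|+|K(y,x)|\le\frac{\kappa}{\lambda(x,d(x,y))},
\end{equation}
and, for all $x\ne x'$,
\begin{equation}\label{1.3}
\int_{d(x,y)\ge2d(x,x')}\bigl[|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\bigr]\,d\mu(y)
\le\kappa.
\end{equation}
A linear map $T$ from $\Lb$ to the measurable functions is a
{\it Calder\'on--Zygmund operator} with kernel $K$ if
\[
Tf(x)=\int_\X K(x,y)f(y)\,d\mu(y)
\]
for all $f\in\Lb$ and almost every $x\notin\supp f$. We regard $K$ as given with
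$T$, and denote the least admissible $\kappa$ by $\kappa(T)$.
\end{defn}

\begin{rem}\label{r1.1}
Under the standing assumptions of \cite{hlyy}, the standard kernels of that paper
satisfy \eqref{1.2} and \eqref{1.3}. Indeed, $\lambda(x,d(x,y))$ and
$\lambda(y,d(x,y))$ are comparable there, and \eqref{1.3} follows by summing the
H\"older estimate over dyadic annuli.
\end{rem}

Let $\|T\|_p$ and $\|T\|_{p,\infty}$ be the norms of $T$ from $L^p(\mu)$ to
$L^p(\mu)$ and to $L^{p,\infty}(\mu)$, computed on $\Lb$, where
$\|g\|_{L^{p,\infty}(\mu)}:=\sup_{t>0}t\,\mu(\{|g|>t\})^{1/p}$. Our main result is
the following.

\begin{thm}\label{t1.1}
For a Calder\'on--Zygmund operator $T$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ is bounded on $L^2(\mu)$;
\item[\rm(ii)] $T$ is bounded on $L^p(\mu)$ for some $p\in(1,\infty)$;
\item[\rm(iii)] $T$ is bounded from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
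\end{itemize}
More precisely, there is a constant $C_0$, depending only on $C_\lambda$, such that
\begin{align}
\|T\|_p&\le(p^*-1)\|T\|_2+C_0(p^*-2)\kappa(T)\qquad(1<p<\infty),\label{1.4}\\
\|T\|_{1,\infty}&\le2\|T\|_2+2C_0\kappa(T).\label{1.5}
\end{align}
Conversely, for each $q\in[1,\infty)$,
\begin{equation}\label{1.6}
\|T\|_2\le C(q,C_\lambda)\bigl[\|T\|_{q,\infty}+\kappa(T)\bigr].
\end{equation}
\end{thm}

Both terms in each of \eqref{1.4} and \eqref{1.5} are optimal, in the following
sense.

\begin{thm}\label{t1.2}
Let $\X=\R$, with Lebesgue measure and $\lambda(x,r)=2r$. Let $A,\sigma>0$ and
$p\in(1,\infty)\setminus\{2\}$. With suprema taken over all Calder\'on--Zygmund
operators satisfying $\|T\|_2\le A$ and $\kappa(T)\le\sigma$, we have
\begin{align}
\sup\|T\|_p&\ge(p^*-1)A+\frac{(p^*-2)\sigma}{260}\qquad\text{if }\sigma\le A,
\label{1.7}\\
\sup\|T\|_{1,\infty}&\ge2A+\frac\sigma5.\label{1.8}
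\end{align}
If we admit only convolutions with Schwartz functions $K$ satisfying
$|K(x)|+|xK'(x)|\le\sigma/|x|$, the suprema are still at least $(p^*-1)A$ and
$2A$, respectively.
\end{thm}

Letting $\sigma\to0$, we see that $p^*-1$ and $2$ cannot be lowered, however large
a constant is put in front of $\kappa(T)$. We do not determine the best value of
$C_0$ or of the constant in \eqref{1.6}.

As an application, we obtain a sharp form of Mikhlin's theorem.

\begin{cor}\label{c1.1}
Let $n\ge2$, let $\omega\in C^{n+2}(\R^n\setminus\{0\})$ be bounded, and put
\[
[\omega]:=\max_{1\le|\alpha|\le n+2}\ \sup_{\xi\ne0}|\xi|^{|\alpha|}
|\partial^\alpha\omega(\xi)|.
\]
The Fourier multiplier $T_\omega$ satisfies, for $p\in(1,\infty)$,
\begin{align*}
\|T_\omega\|_p&\le(p^*-1)\|\omega\|_{L^\infty}+C(n)(p^*-2)[\omega],\\
\|T_\omega\|_{1,\infty}&\le2\|\omega\|_{L^\infty}+C(n)[\omega].
\end{align*}
The coefficients of $\|\omega\|_{L^\infty}$ are best possible.
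\end{cor}

The paper is arranged as follows. Section \ref{s2} collects estimates for
truncated integrals; the selection of doubling balls there follows \cite{ntv,t,hlyy}.
In Section \ref{s3} we prove \eqref{1.4} and \eqref{1.5}, using neither a
Calder\'on--Zygmund decomposition nor interpolation. When $\|T\|_2<1$, the
contraction principle solves the equation
\begin{equation}\label{1.9}
h=\sgn(g)\min\{|g|,(1-|T^*h|)_+\}
\end{equation}
for a given $g$. The solution satisfies $|h|+|T^*h|\le1$ wherever $h\ne0$, and a
maximum principle then gives $|T^*h|\le1+C_0\kappa(T)$ almost everywhere. Testing
$Tf$ against such an $h$ yields an integral inequality for Burkholder's weak type
function. The passage from that function to $L^p$ estimates by a Mellin transform
is due to Baernstein and Montgomery-Smith \cite{bm}. Equation \eqref{1.9} plays a
role similar to that of the obstacle problem in \cite{oss}, but it needs no
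underlying differential operator. The link between weak type estimates and
bounded functions with bounded potentials goes back to Davie and \O ksendal
\cite{do}.

In Section \ref{s4} we prove \eqref{1.6} by a second fixed point argument. Section
\ref{s5} contains the proof of Theorem \ref{t1.2}. For the leading terms we
transplant martingale examples of Burkholder's type to widely separated scales,
in the spirit of Bourgain \cite{bo} and of Geiss, Montgomery-Smith and Saksman
\cite{gms}. Corollary \ref{c1.1} is proved in Section \ref{s6}.

Finally, we fix some notation. Unless other parameters are shown, $C$ is a
positive constant which depends only on $C_\lambda$ and may change between
occurrences. We write $\chi_E$ for the characteristic function of $E$,
$aB(x,r):=B(x,ar)$, $t_+:=\max\{t,0\}$, and $\sgn z:=z/|z|$ with $\sgn0:=0$.

\section{Preliminaries}\label{s2}

Since $\mu$ is finite on bounded sets, every Borel set of positive measure
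contains a bounded closed set of positive measure. By separability, its diameter
may be taken as small as we wish.

\begin{lem}\label{l2.1}
\begin{itemize}
\item[\rm(i)] Any family of balls with bounded radii has a countable disjoint
subfamily $\{B_i\}$ such that the balls $5B_i$ cover its union.
\item[\rm(ii)] Let $G$ be bounded and closed. For almost every $x\in G$ and every
$\eps>0$, we have $\mu(B(x,r)\setminus G)\le\eps\mu(B(x,5r))$ for all sufficiently
small $r$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Theorem 1.2]{he}, countability being a consequence of
separability. For (ii), fix a rational $\eps>0$. Let $Z$ be the set of $x\in G$ at
which the inequality fails for arbitrarily small $r$. Apply (i) to the
corresponding balls of radius less than $\delta$. The outer measure of $Z$ is then
at most $\eps^{-1}\mu(\{0<\dist(\cdot,G)<\delta\})$, which tends to $0$ with $\delta$.
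\end{proof}

In the rest of this section, $T$ is a Calder\'on--Zygmund operator with kernel
$K$, and $\kappa:=\kappa(T)$. For $f\in\Lb$ and every $x\in\X$, put
\[
T_rf(x):=\int_{d(x,y)\ge r}K(x,y)f(y)\,d\mu(y),\qquad
T^\sharp f(x):=\sup_{r>0}|T_rf(x)|.
\]
The function $T^\sharp f$ is Borel, because $T_rf(x)$ is left continuous in $r$.

\begin{lem}\label{l2.2}
Let $f\in\Lb$ with $|f|\le1$, let $x_0\in\X$ and $0<r\le R$. Then
\begin{equation}\label{2.1}
\int_{r\le d(x_0,y)<R}|K(x_0,y)|\,d\mu(y)\le C\kappa\Bigl(1+\log\frac Rr\Bigr).
\end{equation}
Moreover, for all $x\in B(x_0,r)$,
\begin{equation}\label{2.2}
\Bigl|\int_{\X\setminus B(x_0,r)}K(x,y)f(y)\,d\mu(y)-T_rf(x_0)\Bigr|
\le C\kappa\Bigl(1+\log\frac r{r-d(x,x_0)}\Bigr)
\end{equation}
and
\begin{equation}\label{2.3}
|T_rf(x)-T_rf(x_0)|\le C\kappa.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{1.1} and \eqref{1.2}, each annulus $\{s\le d(x_0,y)<2s\}$ contributes at
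most $C_\lambda\kappa$ to the integral in \eqref{2.1}, which proves that estimate.
In \eqref{2.2} and \eqref{2.3}, the region $\{d(x_0,y)\ge2r\}$ contributes at most
$\kappa$, by \eqref{1.3}. On the remaining region we estimate the two integrals
separately by \eqref{2.1}. In the integral containing $K(x,y)$, we have
$r-d(x,x_0)\le d(x,y)<3r$ in the case of \eqref{2.2}, and $r\le d(x,y)<3r$ in the
case of \eqref{2.3}.
\end{proof}

By \eqref{2.1}, Fubini's theorem applies to $\int Tf\,\overline g\,d\mu$ when
$f,g\in\Lb$ have supports at positive distance. Hence, if $T$ is bounded on
$L^p(\mu)$ for some $p\in(1,\infty)$, its adjoint $T^*$ is a Calder\'on--Zygmund
operator with kernel $\overline{K(y,x)}$, and $\kappa(T^*)=\kappa(T)$.

Put $D:=2C_\lambda^4$. Given a measure $\nu$, we call a radius $r$
{\it $\nu$-doubling at $x$} if
\[
0<\nu(B(x,10r))\le D\nu(B(x,r)).
\]

\begin{lem}\label{l2.3}
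Let $\nu$ be a nonzero Borel measure with $\nu\le\mu$, let $x\in\X$ and $r>0$. Then
$10^jr$ is $\nu$-doubling at $x$ for some integer $j\ge0$. If none of the radii
$10^jr$ with $0\le j<k$ is $\nu$-doubling at $x$, then
\[
\int_{r\le d(x,y)<10^kr}|K(x,y)|\,d\nu(y)\le D\kappa.
\]
\end{lem}

\begin{proof}
Let $\theta_j:=\nu(B(x,10^jr))/\lambda(x,10^jr)\le1$. If $10^jr$ is not
$\nu$-doubling, then $\theta_j\le\theta_{j+1}/2$ by \eqref{1.1}. If this held for all
$j$, every $\theta_j$ would vanish, and so would $\nu$. Under the hypothesis of the
second assertion, $\theta_j\le2^{j-k}$ for $j\le k$. The integral is therefore at
most $C_\lambda^4\kappa\sum_{j=1}^k\theta_j\le D\kappa$.
\end{proof}

We next compare $T$ with its truncations. It is important that the operator norm
does not enter at points where $f$ vanishes.

\begin{lem}\label{l2.4}
Suppose that $N:=\|T\|_{q,\infty}<\infty$ for some $q\in[1,\infty)$. There is a
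constant $C_1$, depending only on $C_\lambda$, such that for all $f\in\Lb$ with
$|f|\le1$,
\[
|Tf|\le T^\sharp f+C_1\bigl(\kappa+N\chi_{\{f\ne0\}}\bigr)
\quad\text{almost everywhere.}
\]
\end{lem}

\begin{proof}
Let $C_1\ge2D$ be large and suppose that the inequality fails. Then there are
$a\ge0$, $\delta>0$, $\iota\in\{0,1\}$ and a bounded closed set $G$ of positive
measure on which
\begin{equation}\label{2.4}
\chi_{\{f\ne0\}}=\iota,\qquad T^\sharp f\le a,\qquad
|Tf|>a+\delta+C_1(\kappa+\iota N).
\end{equation}
Put $I(x,r):=\int_{0<d(x,y)<r}|K(x,y)|\,d\mu(y)$. After shrinking $G$, we are in one
of two cases.

{\it Case} (i): $I(x,1)<\infty$ for all $x\in G$. Shrinking $G$ again, we find $r>0$
such that $I(\cdot,r)\le\delta$ on $G$ and $\diam G<r$, with $G$ still closed. The
functions $f\chi_{\{\dist(\cdot,G)\ge1/k\}}$ converge to $f\chi_{\X\setminus G}$ in
$L^q(\mu)$, so their images under $T$ converge in measure. By the kernel
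representation and dominated convergence, for almost every $x\in G$,
\[
|T(f\chi_{\X\setminus G})(x)|=\Bigl|\int_{\X\setminus G}K(x,y)f(y)\,d\mu(y)\Bigr|
\le|T_rf(x)|+I(x,r)\le a+\delta.
\]
The weak type estimate gives $|T(f\chi_G)|\le2\iota N$ on at least half of $G$. This
contradicts \eqref{2.4}.

{\it Case} (ii): $I(x,1)=\infty$ for all $x\in G$. By Lemma \ref{l2.3}, each point of
$G$ has arbitrarily small $\mu$-doubling radii. Let $\eps\in(0,1/2)$. Lemma
\ref{l2.1}(ii) provides a ball $B$, centered in $G$, with
\[
0<\mu(10B)\le D\mu(B),\qquad \mu(2B\setminus G)\le\eps\mu(B).
\]
By \eqref{2.2}, $|T(f\chi_{\X\setminus2B})|\le a+C_1\kappa$ almost everywhere on $B$,
provided $C_1$ is large enough. Hence $|T(f\chi_{2B})|>\delta+C_1\iota N$ almost
everywhere on $B\cap G$, and so
\[
\tfrac12(\delta+C_1\iota N)^q\mu(B)\le N^q\int_{2B}|f|^q\,d\mu
\le N^q(\iota D+\eps)\mu(B).
\]
Since $C_1\ge2D$, this gives $\delta^q\le2\eps N^q$, which is false for small $\eps$.
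\end{proof}

\section{Proof of Theorem \ref{t1.1}, Part I}\label{s3}

In this section we prove \eqref{1.4} and \eqref{1.5}. The kernel conditions are
used only through the following maximum principle.

\begin{prop}\label{p3.1}
There is a constant $C_0$, depending only on $C_\lambda$, with the following
property. Let $S$ be a Calder\'on--Zygmund operator with $\|S\|_2\le1$, and let
$h\in\Lb$ satisfy
\begin{equation}\label{3.1}
|h|+|Sh|\le1\quad\text{almost everywhere on }\{h\ne0\}.
\end{equation}
Then $|Sh|\le1+C_0\kappa(S)$ almost everywhere on $\X$.
\end{prop}

\begin{proof}
Let $\kappa:=\kappa(S)$ and $d\nu:=|h|\,d\mu$. By \eqref{3.1}, $\nu\le\mu$, and we may
assume that $\nu\ne0$. The conclusion needs proof only on $\{h=0\}$. By Lemma
\ref{l2.4}, it is therefore enough to show that
\begin{equation}\label{3.2}
|S_rh(x_0)|\le1+C\kappa\qquad(x_0\in\X,\ r>0).
\end{equation}

Let $R$ be the first of the radii $r,10r,100r,\dots$ which is $\nu$-doubling at
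$x_0$, and put $c:=S_Rh(x_0)$. Lemma \ref{l2.3} gives $|S_rh(x_0)-c|\le D\kappa$. It
remains to estimate $c$, and we may assume that $|c|>1$.

For $s\in[R,2R]$, let $B_s:=B(x_0,s)$. This ball is open, so it does not meet the
support of $h\chi_{\X\setminus B_s}$. By the kernel representation, \eqref{2.2} and
\eqref{2.1}, for almost every $x\in B_s$,
\begin{equation}\label{3.3}
|c|\le|Sh(x)|+|S(h\chi_{B_s})(x)|+C\kappa\Bigl(1+\log\frac{2R}{s-d(x,x_0)}\Bigr).
\end{equation}
Since $\|S\|_2\le1$, the Cauchy--Schwarz inequality gives
\[
\int_{B_s}|S(h\chi_{B_s})|\,d\nu\le\int_{B_s}|h|^2\,d\mu=\int_{B_s}|h|\,d\nu.
\]
We integrate \eqref{3.3} over $B_s$ with respect to $\nu$. As \eqref{3.1} holds
$\nu$-almost everywhere, we obtain
\[
(|c|-1)\nu(B_s)\le C\kappa\int_{B_s}\Bigl(1+\log\frac{2R}{s-d(x,x_0)}\Bigr)\,d\nu(x).
\]
Now average over $s\in[R,2R]$. By Fubini's theorem and the identity
$R^{-1}\int_0^{2R}(1+\log(2R/u))\,du=4$,
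\[
(|c|-1)\nu(B_R)\le C\kappa\,\nu(B_{2R})\le CD\kappa\,\nu(B_R).
\]
Since $\nu(B_R)>0$, this proves \eqref{3.2}, and hence Proposition \ref{p3.1}.
\end{proof}

\begin{lem}\label{l3.1}
Let $S$ be a Calder\'on--Zygmund operator with $\|S\|_2<1$, and let $g\in L^2(\mu)$
have bounded support. There is $h\in\Lb$ such that, almost everywhere,
\[
h=\sgn(g)\min\{|g|,(1-|Sh|)_+\}\qquad\text{and}\qquad|Sh|\le1+C_0\kappa(S).
\]
\end{lem}

\begin{proof}
Extend $S$ to $L^2(\mu)$, and denote the right-hand side of the equation by
$\Lambda h$. Then $|\Lambda h_1-\Lambda h_2|\le|S(h_1-h_2)|$ pointwise, so $\Lambda$ is a
strict contraction of $L^2(\mu)$. Its fixed point belongs to $\Lb$ and satisfies
\eqref{3.1}. Proposition \ref{p3.1} gives the bound for $Sh$.
\end{proof}

For $t>0$ and $u,v\ge0$, Burkholder's weak type function is
\[
U_t(u,v):=\begin{cases}v^2-u^2,&u+v\le t,\\ t^2-2tu,&u+v>t.\end{cases}
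\]
It is continuous, and
\begin{equation}\label{3.4}
-\min\{u^2,2tu\}\le U_t(u,v)\le(u+v)^2.
\end{equation}

\begin{thm}\label{t3.1}
Let $T$ be a Calder\'on--Zygmund operator with $\|T\|_2\le1$, and put
$\eps:=C_0\kappa(T)$. For all $f\in\Lb$ and $t>0$,
\begin{equation}\label{3.5}
\int_\X U_t(|f|,|Tf|)\,d\mu\le2\eps t\int_\X(|f|-t)_+\,d\mu.
\end{equation}
\end{thm}

\begin{proof}
By homogeneity we may take $t=1$. We may also assume that $\|T\|_2<1$, since we can
replace $T$ by $\theta T$ and let $\theta\uparrow1$, using \eqref{3.4} and dominated
convergence.

Fix a ball $B$, and let $h$ be given by Lemma \ref{l3.1} for $S:=T^*$ and
$g:=\chi_BTf$. Put
\[
u:=|f|,\qquad v:=|g|,\qquad a:=|h|,\qquad b:=|T^*h|,
\]
so that $a=\min\{v,(1-b)_+\}$ and $b\le1+\eps$. We have
\[
\int av\,d\mu=\int Tf\,\overline h\,d\mu=\int f\,\overline{T^*h}\,d\mu\le\int ub\,d\mu,
\qquad\int b^2\,d\mu\le\int a^2\,d\mu.
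\]
Thus $\Phi:=2av-2ub+b^2-a^2$ satisfies $\int\Phi\,d\mu\le0$. We claim that, almost
everywhere,
\begin{equation}\label{3.6}
U_1(u,v)\le\Phi+2\eps(u-1)_+.
\end{equation}

Let $z:=u+v-1$. Then
\begin{equation}\label{3.7}
v^2-u^2=1-2u+2vz-z^2.
\end{equation}
Considering $z>0$ and $z\le0$ separately, we deduce that
\begin{equation}\label{3.8}
U_1(u,v)\le1-2u+2\alpha z\qquad\text{for all }\alpha\in[0,v].
\end{equation}
There are three cases.

{\it Case} (i): $b\le1-v$. Then $a=v$ and $\Phi=v^2-u^2+(u-b)^2$. If $z\le0$, this is
at least $v^2-u^2=U_1(u,v)$. If $z>0$, then $u-b\ge z$, and \eqref{3.7} gives
$\Phi\ge1-2u+2vz\ge U_1(u,v)$.

{\it Case} (ii): $1-v<b\le1$. Then $a=1-b\in[0,v]$ and $\Phi=1-2u+2az$, so
\eqref{3.8} applies.

{\it Case} (iii): $1<b\le1+\eps$. Then $a=0$ and
\[
\Phi=1-2u+(b-1)(b+1-2u)\ge1-2u-2\eps(u-1)_+,
\]
so \eqref{3.8} applies with $\alpha=0$.

This proves \eqref{3.6}. Integrating it, we obtain \eqref{3.5} with $\chi_BTf$ in
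place of $Tf$. Finally, let $B$ increase to $\X$ and use \eqref{3.4}.
\end{proof}

The next inequality is Burkholder's \cite{b88}. We include its short proof.

\begin{lem}\label{l3.2}
Let $p\in(1,2)$ and $\beta:=1/(p-1)$. For all $u,v\ge0$,
\[
v^p-\beta^pu^p\le p^{2-p}(u+v)^{p-1}(v-\beta u).
\]
\end{lem}

\begin{proof}
We may assume that $u+v=1$. The right-hand side is then the tangent to
$\phi(v):=v^p-\beta^p(1-v)^p$ at $v=1/p$. The function $\phi''$ is decreasing on
$(0,1)$ and negative at $1/p$. Thus $\phi$ is first convex and then concave, and
$1/p$ lies in the concave part. It therefore suffices to check the inequality at
$v=0$. There it reads $p^{2-p}(p-1)^{p-1}\le1$, which follows from the weighted
arithmetic-geometric mean inequality, because $(2-p)p+(p-1)^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}, Part I]
By homogeneity, it suffices to prove \eqref{1.4} and \eqref{1.5} when $\|T\|_2=1$.
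Let $f\in\Lb$, $u:=|f|$, $v:=|Tf|$ and $\eps:=C_0\kappa(T)$.

Since $U_t(u,v)\ge t^2\chi_{\{u+v>t\}}-2tu$, Theorem \ref{t3.1} gives
\[
t\,\mu(\{|f|+|Tf|>t\})\le2(1+\eps)\|f\|_{L^1(\mu)}.
\]
This implies \eqref{1.5}.

Now let $p\in(1,2)$ and $\beta:=1/(p-1)=p^*-1$. Direct integration gives
\begin{align*}
\int_0^\infty t^{p-3}U_t(u,v)\,dt&=\frac2{p(2-p)}(u+v)^{p-1}(v-\beta u),\\
\int_0^\infty t^{p-2}(u-t)_+\,dt&=\frac{u^p}{p(p-1)}.
\end{align*}
Multiply \eqref{3.5} by $t^{p-3}$ and integrate in $t$. The order of integration may
be changed, because by \eqref{3.4} the negative part of $t^{p-3}U_t(u,v)$ is
integrable on $\X\times(0,\infty)$. Since $(2-p)/(p-1)=\beta-1$, we obtain
\[
\int_\X(u+v)^{p-1}(v-\beta u)\,d\mu\le\eps(\beta-1)\int_\X u^p\,d\mu.
\]
By Lemma \ref{l3.2} and the inequality $p^{2-p}\le p\beta^{p-1}$,
\[
\|T\|_p^p\le\beta^p+p^{2-p}\eps(\beta-1)\le[\beta+\eps(\beta-1)]^p.
\]
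This is \eqref{1.4} for $p<2$. The case $p=2$ is trivial, and the case $p>2$ follows
by applying the estimate to $T^*$ and $p'$. In particular, (i) implies (ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{t1.1}, Part II}\label{s4}

We turn to \eqref{1.6}. Throughout this section, $q\in[1,\infty)$,
$N:=\|T\|_{q,\infty}\in(0,\infty)$ and $\kappa:=\kappa(T)$. We put
\[
L:=6DN+C_2\kappa,
\]
where $C_2$ is sufficiently large in terms of $C_\lambda$. We start with an estimate
of Cotlar type; compare \cite{ntv} and \cite[Theorem 4.1]{hlyy}.

\begin{lem}\label{l4.1}
If $F$ is a bounded Borel set and $|f|\le\chi_F$, then
\[
\mu(\{T^\sharp f>L\})\le\mu(F)/2.
\]
\end{lem}

\begin{proof}
The set $G:=\{|Tf|>4DN\}$ has measure at most $\mu(F)/(4D)$. Suppose that
$|T_rf(x_0)|>L$. Let $R$ be the first of the radii $r,10r,\dots$ which is
$\mu$-doubling at $x_0$, and put $B:=B(x_0,R)$. By Lemma \ref{l2.3}, \eqref{2.1} and
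\eqref{2.2},
\begin{equation}\label{4.1}
|T(f\chi_{\X\setminus2B})|\ge|T_rf(x_0)|-C_2\kappa>6DN
\end{equation}
almost everywhere on $B$. On the other hand,
\[
\mu(\{|T(f\chi_{2B})|>2DN\})\le\frac{\mu(2B)}{2D}\le\frac{\mu(B)}2.
\]
Hence $\mu(B\cap G)\ge\mu(B)/2\ge\mu(5B)/(2D)$.

By \eqref{4.1}, $2B$ does not contain $F$. So the radii $R$ stay bounded when $x_0$
ranges over a bounded set. By Lemma \ref{l2.1}(i), every bounded Borel subset of
$\{T^\sharp f>L\}$ has measure at most $2D\mu(G)\le\mu(F)/2$.
\end{proof}

For $\rho>0$, put $T^\sharp_\rho f:=\sup_{j\ge0}|T_{2^j\rho}f|$, the supremum being
over integers.

\begin{lem}\label{l4.2}
Let $F$ be a bounded Borel set, $|f|\le\chi_F$ and $\rho>0$. Then $f=h+f'$, where
$h\in\Lb$, $T^\sharp_\rho h\le3L$ everywhere, and $|f'|\le\chi_{F'}$ for a Borel set
$F'\subseteq F$ with $\mu(F')\le\mu(F)/2$.
\end{lem}

\begin{proof}
We may assume that $\mu(F)>0$. Let $\varphi(s):=\min\{1,(2-s/L)_+\}$. The map
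\[
h\mapsto f\,\varphi(T^\sharp_\rho h)
\]
sends the closed convex set $\{h\in L^2(\mu):|h|\le\chi_F\}$ into itself. It depends
on $h$ only through the finitely many functions $\chi_FT_rh$ with
$r=2^j\rho\le\diam F$, and it is Lipschitz in these. If $2^ir>\diam F$ and $i\geq0$,
then $\lambda(x,r)\ge C_\lambda^{-i}\mu(F)$ for all $x\in F$. Thus $\chi_FT_r\chi_F$ has
a bounded kernel and is compact on $L^2(\mu)$. Our map is therefore continuous with
relatively compact range, and Schauder's theorem gives a fixed point $h$. Changing
$h$ on a null set, we may assume that $h=f\varphi(T^\sharp_\rho h)$ everywhere.

Let $F':=F\cap\{T^\sharp_\rho h>L\}$ and $f':=f-h$. Then $|f'|\le\chi_{F'}$, and
$\mu(F')\le\mu(F)/2$ by Lemma \ref{l4.1}.

On $E:=\{h\ne0\}$, which we may assume to be nonempty, we have $T^\sharp_\rho h<2L$.
Let $x\in\X$ and $r=2^j\rho$ with $j\ge0$. Let $R$ be the first of the radii
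$r,2r,4r,\dots$ for which $B(x,R)$ contains a point $x'\in E$. Either $R=r$, or $h$
vanishes on $B(x,R/2)$. In both cases, \eqref{2.1} and \eqref{2.3} give
\[
|T_rh(x)|\le|T_Rh(x)|+C\kappa\le|T_Rh(x')|+C\kappa\le3L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}, Part II]
Let $|f|\le\chi_F$ with $F$ bounded. Applying Lemma \ref{l4.2} $k$ times, we write
$f=h_1+\dots+h_k+f_k$, where $T^\sharp_\rho h_i\le3L$, $|f_k|\le\chi_{F_k}$ and
$\mu(F_k)\le2^{-k}\mu(F)$. Lemma \ref{l4.1}, applied to $f_k$, gives
\[
\mu(\{T^\sharp_\rho f>(3k+1)L\})\le2^{-k}\mu(F).
\]
As $\rho\to0$ through powers of $2$, $T^\sharp_\rho f$ increases to
$\sup_{j\in\mathbb Z}|T_{2^j}f|$. By \eqref{2.1}, this limit is at least
$T^\sharp f-C\kappa$. Lemma \ref{l2.4} now yields
\begin{equation}\label{4.2}
\mu(\{|Tf|>Ck(N+\kappa)\})\le2^{-k}\mu(F)\qquad(k=1,2,\dots).
\end{equation}
We use \eqref{4.2} for levels above $C(N+\kappa)$ and the weak type $(q,q)$ estimate
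for lower levels. For every $p\ge q$, this gives
\[
\|T\chi_F\|_{L^{p,\infty}(\mu)}\le C(p,C_\lambda)(N+\kappa)\mu(F)^{1/p}.
\]

A linear operator of restricted weak types $(p_0,p_0)$ and $(p_1,p_1)$ is bounded on
$L^p$ for $p_0<p<p_1$; see \cite[Chapter V, Section 3]{sw}. We apply this to simple
functions supported in an arbitrary ball, and pass to $\Lb$ by uniform
approximation, the weak type $(q,q)$ estimate and Fatou's lemma. We conclude that
\begin{equation}\label{4.3}
\|T\|_p\le C(p,q,C_\lambda)\bigl[\|T\|_{q,\infty}+\kappa(T)\bigr]\qquad(q<p<\infty).
\end{equation}

Take $p:=q+2$. Then $T^*$ is a Calder\'on--Zygmund operator bounded on
$L^{p'}(\mu)$, and $p'<2$. Applying \eqref{4.3} to $T^*$, with the exponents $p'$ and
$2$ in place of $q$ and $p$, we obtain \eqref{1.6}. In particular, each of (ii) and
(iii) implies (i). This completes the proof of Theorem \ref{t1.1}.
\end{proof}

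\section{Proof of Theorem \ref{t1.2}}\label{s5}

The examples are combinations of two operators. The first imitates a martingale
transform and has a very small kernel constant. The second produces the term
containing $\sigma$.

Given $\rho_j\in(0,1)$ with $\prod_j\rho_j=0$ and positive integers $N_j$, $j\ge0$, we
define sets $\Omega_0\supset\Omega_1\supset\cdots$, each a finite union of half-open
intervals of equal length. Let $\Omega_0:=[0,1)$. Divide each interval of $\Omega_j$
into $N_j$ equal intervals. Let $\mathcal J_j$ be the resulting family and $\ell_j$ the
common length of its members. Put
\[
\Omega_{j+1}:=\bigcup_{J\in\mathcal J_j}\rho_jJ,\qquad
\Gamma_j:=\Omega_j\setminus\Omega_{j+1},
\]
where $\rho_jJ$ is concentric with $J$ and has length $\rho_j\ell_j$.

We consider integrable functions $f=\sum_jc_j\chi_{\Gamma_j}$ with prescribed values
$c_j$. Let $E_jf$ be equal to $f$ outside $\Omega_j$, and to the mean of $f$ over
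$\Omega_j$ on $\Omega_j$. Put $E_{-1}f:=0$. The measures of the sets $\Gamma_j$, and
these means, do not depend on the integers $N_j$.

\begin{lem}\label{l5.1}
Let $p\in(1,2]$, and let $\rho_j$ and $c_j$ be such that $f\in L^p(\R)$. Let
$\eps_0,\dots,\eps_k\in[-1,1]$ and $\delta>0$. One can choose the integers $N_j$, all
exceeding any given number, and a Schwartz function $K_0$, such that the operator
$T_0$ of convolution with $K_0$ satisfies
\[
\|T_0\|_2\le1,\qquad|K_0(x)|+|xK_0'(x)|\le\frac\delta{|x|},\qquad
\|T_0f-g\|_{L^p}\le\delta,
\]
where $g:=\sum_{j=0}^k\eps_j(E_jf-E_{j-1}f)$. In particular, $\kappa(T_0)\le C\delta$.
\end{lem}

\begin{proof}
Let $G_i$ be convolution with $2^ie^{-\pi4^ix^2}$. Its symbol $e^{-\pi4^{-i}\xi^2}$
increases with $i$. For a large integer $H$, and integers $i_j$ with
$i_{j+1}\ge i_j+H$, put $P_{-1}:=0$ and
\[
P_j:=\frac1H\sum_{i=i_j+1}^{i_j+H}G_i,\qquad T_0:=\sum_{j=0}^k\eps_j(P_j-P_{j-1}).
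\]
The symbols of the operators $P_j-P_{j-1}$ are nonnegative and their sum is at most
$1$. Hence $\|T_0\|_2\le1$. Moreover,
\begin{equation}\label{5.1}
T_0=\sum_ia_iG_i\qquad\text{with }|a_i|\le2/H,
\end{equation}
and therefore
\[
|K_0(x)|+|xK_0'(x)|\le\frac2H\sum_{i\in\mathbb Z}2^i(1+2\pi4^ix^2)e^{-\pi4^ix^2}
\le\frac C{H|x|}.
\]
We fix $H$ so that $C/H\le\delta$.

It remains to make each $\|P_jf-E_jf\|_{L^p}$ small. We choose
$i_0,N_0,i_1,N_1,\dots$ in this order. The function $E_jf$ is determined by
$N_0,\dots,N_{j-1}$, so $\|P_jE_jf-E_jf\|_{L^p}$ is as small as we wish once $i_j$ is
large. The function $f-E_jf$ vanishes outside $\Omega_j$ and has integral zero over
each $J\in\mathcal J_j$. If $\psi_j$ is the convolution kernel of $P_j$, Minkowski's
inequality gives
\[
\|P_j(f-E_jf)\|_{L^p}\le2\ell_j\|\psi_j'\|_{L^p}\|f\|_{L^1}.
\]
This is as small as we wish once $N_j$ is large, whatever the later choices are.
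\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
We first prove \eqref{1.8}. Let $\eta\in(0,1/4)$ satisfy $\sigma\sqrt\eta<A$. Take
$\rho_1:=2\eta$ and $\rho_j:=1/2$ for $j\ne1$, so that $|\Omega_2|=\eta$. Apply Lemma
\ref{l5.1} with $p=2$, $f:=\eta^{-1}\chi_{\Omega_2}$ and
$(\eps_0,\eps_1,\eps_2):=(1,-1,1)$. Then $\|f\|_{L^1}=1$ and
\[
g=2\chi_{\Omega_0}-4\chi_{\Omega_1}+f,
\]
so $|g|\ge2$ on $[0,1)$.

Let $R\phi:=\sgn(g)\int_{\Omega_2}\phi\,dx$. Its kernel is bounded by
$\chi_{[0,1]^2}$, so $\kappa(R)\le4$. Also $\|R\|_2=\sqrt\eta$ and $Rf=\sgn g$. For
small $\delta$, the operator
\[
T:=(A-\sigma\sqrt\eta)T_0+\frac\sigma5R
\]
satisfies $\|T\|_2\le A$ and $\kappa(T)\le\sigma$. The function $Tf$ is within
$A\delta$ in $L^2$ of a function whose modulus is at least
$2(A-\sigma\sqrt\eta)+\sigma/5$ on $[0,1)$. Letting $\delta\to0$ and then $\eta\to0$, we
obtain \eqref{1.8}.

We now prove \eqref{1.7}. By duality, we may assume that $p<2$, so that $p^*=p'$. Fix
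$s\in(p,2)$ and positive integers $m$ and $k$. Put
\[
\rho_j=\rho:=e^{-4/m},\qquad\gamma:=\rho^{-1/s},\qquad
M:=\frac{1-\rho}{1-\gamma\rho},\qquad f:=\sum_{j\ge0}\gamma^j\chi_{\Gamma_j}.
\]
Then $f\in L^p$, and its mean over $\Omega_j$ is $M\gamma^j$. Hence
\[
E_{j+1}f-E_jf=\gamma^j\bigl[(1-M)\chi_{\Gamma_j}+M(\gamma-1)\chi_{\Omega_{j+1}}\bigr].
\]
Apply Lemma \ref{l5.1} with $\eps_0:=(\gamma-1)/(\gamma+1)$, with $\eps_j:=(-1)^j$ for
$1\le j\le k$, and with all $N_j\ge2/(1-\rho)$. Summing a geometric series, we find
\begin{equation}\label{5.2}
g=(-1)^j(M-1+\eps_0M)f\qquad\text{on }\Gamma_j,\quad0\le j<k.
\end{equation}

This time, let $R$ be the integral operator with kernel $Q:=\sum_{j=0}^{k-1}Q_j$, where
\[
Q_j(x,y):=\frac{(-1)^j}{\ell_j}\sum_{J\in\mathcal J_j}
\chi_{J\cap\Gamma_j}(x)\chi_{J\cap\Omega_{j+m}}(y).
\]
Since $(\gamma\rho)^m=e^{-4/s'}$, we have
\begin{equation}\label{5.3}
Rf=(-1)^je^{-4/s'}Mf\qquad\text{on }\Gamma_j,\quad0\le j<k.
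\end{equation}
We claim that
\begin{equation}\label{5.4}
\|R\|_2\le2e^{-2}\qquad\text{and}\qquad\kappa(R)\le34.
\end{equation}

Let $w:=\sum_j\rho^{-j/2}\chi_{\Gamma_j}$. For $x\in\Gamma_j$ and $y\in\Gamma_i$,
\begin{align*}
\int|Q(x,z)|w(z)\,dz&\le(1-\rho)\sum_{l\ge j+m}\rho^{l/2-j}\le2\rho^{m/2}w(x),\\
\int|Q(z,y)|w(z)\,dz&\le(1-\rho)\sum_{l\le i-m}\rho^{-l/2}\le2\rho^{m/2}w(y).
\end{align*}
Schur's test gives the first estimate in \eqref{5.4}.

For each $x$, at most one $Q_j(x,\cdot)$ is nonzero. Hence $|Q(x,y)|\le1/|x-y|$ and
$\int|Q(x,y)|\,dy\le1$. This gives \eqref{1.2} with constant $4$, and bounds the
integral of the first term in \eqref{1.3} by $2$. For the second term, fix $y\ne y'$,
put $r:=|y-y'|$, and consider $x$ with $|x-y|\ge2r$. We have $Q_j(x,y)=Q_j(x,y')$ in
each of the following situations:
\begin{itemize}
\item $\ell_j<r$, or neither $y$ nor $y'$ lies in $\Omega_{j+m}$. Then both sides
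vanish.
\item $r\le\ell_{j+m+1}$, and $y$ or $y'$ lies in $\Omega_{j+m+1}$. Since
$\ell_{j+m+1}<(1-\rho)\ell_{j+m}/2$, the two points then lie in the same interval of
$\mathcal J_{j+m}$.
\end{itemize}
For any other $j$, either $\ell_{j+m+1}<r\le\ell_j$, or one of $y,y'$ lies in
$\Gamma_{j+m}$. There are at most $m+3$ such indices. As
$\sup_z\int|Q_j(x,z)|\,dx\le1-\rho\le4/m$, they contribute at most $8(m+3)/m\le32$.
This proves \eqref{5.4}.

Let $\tau:=\sigma/35$ and $T:=(A-2e^{-2}\tau)T_0+\tau R$. The first coefficient is
positive because $\sigma\le A$. By \eqref{5.4}, $\|T\|_2\le A$, and
$\kappa(T)\le\sigma$ for small $\delta$. We test $T$ on $f$, use \eqref{5.2} and
\eqref{5.3}, and let $\delta\to0$ and then $k\to\infty$. This gives
\[
\sup\|T\|_p\ge(A-2e^{-2}\tau)(M-1)+\tau e^{-4/s'}M.
\]
As $m\to\infty$, we have $M\to s'$. Letting then $s\to p$, we obtain
\begin{align*}
\sup\|T\|_p&\ge(p'-1)A+e^{-2}\tau\bigl[p'e^{2-4/p'}-2(p'-1)\bigr]\\
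&\ge(p'-1)A+e^{-2}\tau(p'-2),
\end{align*}
where we used $e^x\ge1+x$. Since $35e^2<260$, \eqref{1.7} follows.

The last assertion of Theorem \ref{t1.2} follows by taking $T:=AT_0$ in both
constructions.
\end{proof}

\section{Proof of Corollary \ref{c1.1}}\label{s6}

To apply Theorem \ref{t1.1}, we need a kernel estimate in which
$\|\omega\|_{L^\infty}$ does not appear.

\begin{lem}\label{l6.1}
Let $n\ge2$, and let $\omega$ be as in Corollary \ref{c1.1}, with $[\omega]<\infty$.
Away from the origin, the inverse Fourier transform $W$ of $\omega$ is a $C^1$
function, and
\[
|W(x)|+|x||\nabla W(x)|\le C(n)[\omega]|x|^{-n}.
\]
\end{lem}

\begin{proof}
Since $\omega$ is bounded and $n\ge2$, the distributional derivative
$\partial_l\omega$ equals the pointwise one, which is locally integrable. Indeed,
cutting off a ball of radius $r$ about the origin produces an error $O(r^{n-1})$.

Let $\sum_j\phi(2^{-j}\xi)=1$ be a smooth dyadic partition of unity on
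$\R^n\setminus\{0\}$. Let $V_{l,j}$ be the inverse Fourier transform of
$\phi(2^{-j}\cdot)\partial_l\omega$. Then $-2\pi ix_lW=\sum_jV_{l,j}$ as tempered
distributions. Integrating by parts $n+1$ times, we get, for $|\alpha|\le1$,
\[
|\partial^\alpha V_{l,j}(x)|\le C(n)[\omega]2^{j(n-1+|\alpha|)}(1+2^j|x|)^{-n-1}.
\]
Since $n\ge2$, we may sum over $j\in\mathbb Z$. This gives
$|\partial^\alpha(x_lW)(x)|\le C(n)[\omega]|x|^{1-n-|\alpha|}$ for $x\ne0$. The lemma
follows by writing $W=|x|^{-2}\sum_lx_l(x_lW)$ away from the origin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.1}]
Take $\lambda(x,r):=|B(x,r)|$. By Lemma \ref{l6.1},
$\kappa(T_\omega)\le C(n)[\omega]$. As $\|T_\omega\|_2=\|\omega\|_{L^\infty}$, both
estimates follow from Theorem \ref{t1.1}.

For the optimality, which is trivial when $p=2$, take $T_0$ and $f$ from the proof of
Theorem \ref{t1.2}. With the coefficients in \eqref{5.1}, put
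$\omega(\xi):=\sum_ia_ie^{-\pi4^{-i}|\xi|^2}$ on $\R^n$. Then
$\|\omega\|_{L^\infty}\le1$ and $[\omega]\le C(n)/H$, where $H$ is as large as we wish.
Let $\chi_r$ be the characteristic function of $[0,r]^{n-1}$. Gaussians are tensor
products, so as $r\to\infty$,
\[
\|T_\omega(f\otimes\chi_r)-(T_0f)\otimes\chi_r\|_{L^p(\R^n)}=o\bigl(r^{(n-1)/p}\bigr),
\]
where we take $p=2$ for the weak type example. Hence the lower bounds for $T_0$
pass to $T_\omega$. We thus have symbols with $\|\omega\|_{L^\infty}\le1$ and
arbitrarily small $[\omega]$ whose norms approach $2$ in the weak type inequality,
and $p^*-1$ on $L^p$ for $p<2$. Duality covers $p>2$, and the proof of Corollary
\ref{c1.1} is complete.
\end{proof}

\end{document}
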